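# Large deviations for the Ornstein–Uhlenbeck process with shift in every dimension, without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercu and Richou proved a large deviation principle for the maximum likelihood estimator of the drift and shift of a scalar, stable Ornstein–Uhlenbeck process. We remove both restrictions. For $dX_t=(AX_t+b)\,dt+dB_t$ in $\mathbb R^d$, the estimator of $(A,b)$ satisfies a large deviation principle with a good rate function if and only if $A$ is invertible. Stable, oscillatory and explosive modes may coexist, with any Jordan structure. When the explosive eigenvalues are simple, the rate function is an explicit finite-dimensional minimum.

## 1. Introduction and results

We write $M^*$ for the transpose and $|M|$ for the Frobenius norm. A matrix is *stable* (*antistable*) if all its eigenvalues have negative (positive) real part. Every large deviation principle (LDP) is at speed $T$, and $\min\emptyset=+\infty$.

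Let $B$ be a standard Brownian motion in $\mathbb R^d$, and let
$$dX_t=(AX_t+b)\,dt+dB_t,\qquad X_0=x_0\in\mathbb R^d .$$
Put $\bar X=\frac1T\int_0^TX_t\,dt$ and $\Sigma_T=\frac1T\int_0^T(X_t-\bar X)(X_t-\bar X)^*dt$. The maximum likelihood estimator is
$$\hat A_T=\Big(\frac1T\int_0^TdX_t\,(X_t-\bar X)^*\Big)\Sigma_T^{-1},\qquad \hat b_T=\frac{X_T-x_0}T-\hat A_T\bar X .$$
Stochastic integrals containing $\bar X$ are expanded by linearity.

### Previous results

- For $d=1$ and $A<0$, Bercu and Richou [1, Theorem 2.1] proved the LDP for $(\hat A_T,\hat b_T)$.
- For $d=1$ without shift, the LDP is due to Florens-Landais and Pham [2] when $A<0$, and to Bercu, Coutin and Savy [3] when $A\ge0$. See [3, 4] for sharp versions and [5] for simpler proofs.
- In higher dimension, there are large deviation results for scalar observables of stable systems [6, 7], and moderate deviation principles for least squares in stable discrete-time systems [8].

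To my knowledge, no LDP was known for the matrix estimator when $d\ge2$, even for stable $A$. Nor was one known for the pair $(\hat A_T,\hat b_T)$ when $d=1$ and $A>0$.

### New results

**Theorem 1.** *Let $d\ge1$ and let $A,b,x_0$ be arbitrary. The function $I_A$ defined in (2.3) is a good rate function, and the following hold.*

*(a) If $A$ is invertible, $(\hat A_T,\hat b_T)$ satisfies the LDP with good rate function*
$$I(C,\eta)=I_A(C)+\min\{\tfrac12|Am+b|^2:\ m\in\mathbb R^d,\ Cm+\eta=0\}.\tag{1.1}$$

*(b) If $A$ is singular, $(\hat A_T,\hat b_T)$ satisfies no LDP with a good rate function.*

*(c) In the model without shift ($b=0$ known), the estimator $(\int_0^TdX_tX_t^*)(\int_0^TX_tX_t^*dt)^{-1}$ satisfies the LDP with rate function $I_A$, for every $A$.*

**Theorem 2.** *Suppose that every eigenvalue of $A$ with positive real part is algebraically simple. (This covers all stable matrices, and almost all matrices.) Then*
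$$I_A(C)=\min_{(V,\Sigma,\lambda)}\Big\{\tfrac12\big|(C-A)\Sigma^{1/2}\big|^2+\tfrac12\lambda^*\Sigma^{-1}\lambda\Big\}.\tag{1.2}$$
*Here $V$ ranges over the $A$-invariant subspaces such that $C=A$ on $V$ and $A|_V$ has no eigenvalue with negative real part. The positive definite operator $\Sigma$ on $V^\perp$ and the vector $\lambda\in V^\perp$ satisfy*
$$\bar C\Sigma+\Sigma\bar C^*+\mathrm{Id}=\lambda\lambda^*\quad\text{on }V^\perp,\tag{1.3}$$
*where $\bar C$ is the orthogonal compression of $C$ to $V^\perp$. If $A$ or $C$ is stable, only $V=\{0\}$ occurs.*

**Corollary 3.** *(a) Let $d=1$, $A=\theta\ne0$ and $b=\gamma$. Then $I(C,\eta)=I_\theta(C)+\frac12(\gamma-\theta\eta/C)^2$ for $C\neq0$, while $I(0,0)=|\theta|$ and $I(0,\eta)=\infty$ for $\eta\ne0$. Here*
$$I_\theta(C)=\begin{cases}-(C-\theta)^2/(4C)&\text{if }C\le\min(\theta/3,-\theta),\\ 0&\text{if }C=\theta,\\ C+|C-\theta|&\text{otherwise.}\end{cases}$$

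*(b) Let $A$ be as in Theorem 2 and let $C$ be stable. Put*
$$\Sigma_C=\int_0^\infty e^{Cs}e^{C^*s}ds,\qquad \Theta_C=\int_0^\infty e^{C^*s}(C-A)^*(C-A)e^{Cs}ds .$$
*Then $I_A(C)\le\frac12|(C-A)\Sigma_C^{1/2}|^2$, with equality if and only if $\Theta_C\le\Sigma_C^{-1}$.*

For $\theta<0$, part (a) is Theorem 2.1 of [1]. Part (b) is the matrix form of the threshold $\theta/3$.

For repeated explosive eigenvalues, (1.2) can fail (see Section 7). In that case $I_A$ involves a volume exponent which we define but do not evaluate in closed form.

### Method

The proof in [1] contracts an LDP for the sufficient statistics. These statistics are not exponentially tight when $A$ is explosive, and for $d\ge2$ they include Lévy areas. We normalise them by $\Sigma_T^{-1/2}$, estimate probabilities with $X_T$ confined to a unit cube, and count the cubes.

The statistic $X_T/\sqrt T$ and the change of measure to an explosive drift come from [1]. The union bound in Section 4 follows the idea of the method of types.

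## 2. The rate function

Let $E_+$ and $E_-$ be the spectral subspaces of $A$ for eigenvalues with real part $>0$ and $\le0$. Let $\Pi$ be the projection onto $E_+$ along $E_-$. For $\rho>0$, let $\Pi_\rho$ be the spectral projection for the eigenvalues with real part $\rho$. Set
$$\mathcal K_t=\{\xi\in E_+:\ |\Pi_\rho\xi|\le e^{\rho t}\text{ for all }\rho>0\}.$$
Let vol be Lebesgue measure on $E_+$, or the unit mass if $E_+=\{0\}$. Then $\operatorname{vol}\mathcal K_t$ is proportional to $e^{\tau t}$, where $\tau=\operatorname{tr}(A|_{E_+})$.

For $R\in GL_d$ and $\lambda\in\mathbb R^d$, write $[R,\lambda]=(R,RAR^{-1},R\lambda)$. Let $\mathcal Y$ be the closure of the set of these triples. For any triple $y=(W,G,w)$ of two $d\times d$ matrices and a vector, define
$$O_\varepsilon(y)=\{\Pi\lambda:\ |[R,\lambda]-y|<\varepsilon\text{ for some }R\},\qquad
\chi(y)=\inf_{\varepsilon>0}\lim_{t\to\infty}\frac1t\log\operatorname{vol}\big(O_\varepsilon(y)\cap\mathcal K_t\big).$$
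A matrix $L\in GL_d$ acts on triples by $L\cdot y=(LW,LGL^{-1},Lw)$.

**Lemma 4.** *The limit in $t$ exists. The function $\chi$ is upper semicontinuous and $GL_d$-invariant. It lies in $[0,\tau]$ on $\mathcal Y$ and equals $-\infty$ elsewhere. For $y\in\mathcal Y$ we have $WA=GW$, and $G+WF$ and $A+FW$ have the same characteristic polynomial for every $F$.*

*Proof.* We use two published results.

- If the fibres of a globally subanalytic family have finite volume, that volume is a polynomial in globally subanalytic functions of the parameters and their logarithms ([9]; see also [10]).
- The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal [11]. In particular, its definable functions of one variable are eventually monotone.

The set $O_\varepsilon(y)$ is open in $E_+$, and it is semialgebraic by Tarski–Seidenberg. Apply the first result to the sets $\{\xi\in O_\varepsilon(y):|\Pi_\rho\xi|\le r_\rho\}$, and substitute $r_\rho=e^{\rho t}$. If $O_\varepsilon(y)\neq\emptyset$, the function under the limit is therefore definable in $\mathbb R_{\mathrm{an},\exp}$ for large $t$. So it has a limit, which lies in $[0,\tau]$.

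Upper semicontinuity follows from $O_{\varepsilon/2}(y')\subset O_\varepsilon(y)$ for $|y'-y|<\varepsilon/2$. Invariance follows from $L\cdot[R,\lambda]=[LR,\lambda]$. The last assertions hold for $y=[R,\lambda]$ and pass to the closure. ∎

A **configuration** is a quadruple $z=(W,G,w,F)$ with $y=(W,G,w)\in\mathcal Y$ such that $H:=G+WF$ satisfies
$$H+H^*=WW^*+ww^*.\tag{2.1}$$
It is **strict** if $H$ is antistable. For any quadruple put $C(z)=A+FW-W^*W$. For a configuration put
$$J(z)=\operatorname{tr}A+\tfrac12|F|^2-\chi(y)=\tfrac12|F-W^*|^2+\tfrac12|w|^2-\chi(y).\tag{2.2}$$
The two expressions agree by the trace of (2.1). Set $J=+\infty$ on all other quadruples, and define
$$I_A(C)=\min\{J(z):\ C(z)=C\}.\tag{2.3}$$

The function $J$ is lower semicontinuous, and its level sets are compact. Indeed, a bound on $J$ bounds $F$, $W$ and $w$ by (2.2). It then bounds $G+G^*$ by (2.1), and it bounds $G$ because
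$$2|G|^2=|G+G^*|^2-2\operatorname{tr}G^2=|G+G^*|^2-2\operatorname{tr}A^2.\tag{2.4}$$
So $I_A$ has compact level sets. If $A$ is invertible, so does the function $I$ of (1.1): it is the image of
$$\mathcal J(z,m)=J(z)+\tfrac12|Am+b|^2$$
under the continuous map $\Phi(z,m)=(C(z),-C(z)m)$. Nonnegativity will follow from the lower bounds.

## 3. Likelihood ratios and exponential tightness

Let $\mathbb P_{D,\beta}$ be the law on $[0,T]$ of the process with drift $Dx+\beta$ started at $x_0$, and let $\mathbb P=\mathbb P_{A,b}$. Completing the square in Girsanov's formula gives
$$\frac{d\mathbb P}{d\mathbb P_{D,\beta}}=e^{-T(\ell(A,b)-\ell(D,\beta))},\qquad
\ell(D,\beta)=\tfrac12\big|(D-\hat A_T)\Sigma_T^{1/2}\big|^2+\tfrac12\Big|D\bar X+\beta-\frac{X_T-x_0}T\Big|^2.\tag{3.1}$$

Under $\mathbb P_{D,\beta}$, the vector $X_T$ is Gaussian with covariance $e^{DT}\Gamma_Te^{D^*T}$, where
$$\Gamma_T=\int_0^Te^{-Ds}e^{-D^*s}ds\ \ge\ e^{-2|D|}\mathrm{Id}\qquad(T\ge1).$$
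Fix a partition of $\mathbb R^d$ into unit cubes. Every cube $Q$ satisfies
$$\mathbb P_{D,\beta}(X_T\in Q)\le e^{d|D|}e^{-T\operatorname{tr}D}.\tag{3.2}$$

For the rest of this section and in Section 4, $A$ is invertible. Define $z_T=(W_T,G_T,w_T,F_T)$ and $m_T$ by
$$W_T=\Sigma_T^{-1/2},\qquad (W_T,G_T,w_T)=[W_T,X_T/\sqrt T],\qquad \Delta_T=(\hat A_T-A)W_T^{-1},$$
$$F_T=\Delta_T+W_T,\qquad m_T=\bar X-A^{-1}(X_T-x_0)/T .$$
Then $\hat A_T=C(z_T)$. Write $H_T=G_T+W_TF_T$.

Call a family $Y_T$ *tight* if $\limsup_T\frac1T\log\mathbb P(|Y_T|>r)\to-\infty$ as $r\to\infty$. Call it *negligible* if this limsup is $-\infty$ for every $r>0$. Sums and products of tight families are tight. The product of a tight family and a negligible one is negligible.

**Lemma 5.** *The family $(z_T,m_T)$ is tight. The families $H_T+H_T^*-W_TW_T^*-w_Tw_T^*$ and $\hat b_T+\hat A_Tm_T$ are negligible.*

*Proof.* Since $Am_T+b=-B_T/T$, the family $m_T$ is tight. Let
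$$\Omega_n=\Big\{1+\sup_{t\le T}|X_t|+|B_T|+\Big|\int_0^TdB_tX_t^*\Big|\le e^{nT}\Big\}.$$
Markov's inequality gives $\mathbb P(\Omega_n^c)\le e^{(c_0-n)T}$ for $T\ge1$, with $c_0$ independent of $n$. So it suffices to prove tightness on $\Omega_n$ for each fixed $n$.

*Step 1: $W_T$ is tight.* Fix a continuous $\psi$ on $[0,1]$ with $\int\psi=0$ and $\int\psi^2=1$. For a unit vector $a$, put $Z_j=\int_0^1\psi(t)\,a^*X_{j+t}\,dt$. Bessel's inequality gives
$$T\,a^*\Sigma_Ta\ge\sum_{0\le j<\lfloor T\rfloor}Z_j^2 .$$
Given the path up to time $j$, the variable $Z_j$ is Gaussian with variance $\int_0^1|g|^2$, where $g(s)=\int_s^1\psi(t)e^{A^*(t-s)}a\,dt$. Since $g'=-A^*g-\psi a$, the function $g$ is not identically zero. By compactness, the variance is at least some $\sigma^2>0$ independent of $a$.

Thus the conditional expectation of $e^{-sZ_j^2}$ is at most $(1+2s\sigma^2)^{-1/2}$. Taking $s=1/(4\delta^2)$, with $0<\delta<1$, gives
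$$\mathbb P(a^*\Sigma_Ta\le4\delta^2)\le e^T\big(1+\sigma^2/(2\delta^2)\big)^{-\lfloor T\rfloor/2}.$$
On $\Omega_n$, the seminorm $(a^*\Sigma_Ta)^{1/2}$ is $e^{nT}$-Lipschitz. A union bound over a $\delta e^{-nT}$-net of the sphere yields
$$\limsup_T\tfrac1T\log\mathbb P\big(\Omega_n,\ \lambda_{\min}(\Sigma_T)\le\delta^2\big)\le dn+1-\tfrac12\log\big(1+\sigma^2/(2\delta^2)\big).$$
The right side tends to $-\infty$ as $\delta\to0$.

*Step 2: $\Delta_T$ is tight.* We have $\Delta_T=\frac1T\int_0^TdB_t(X_t-\bar X)^*W_T$. Each entry has the form $\frac1T\int_0^Tf\,dB^i$, where $f_t=a^*X_t+\alpha$ and $\int_0^Tf^2=T$. On $\Omega_n\cap\{\lambda_{\min}(\Sigma_T)>\delta^2\}$, the random coefficients $(a,\alpha)$ lie in the ball of radius $e^{nT}/\delta$.

Replace $(a,\alpha)$ by the nearest point of a deterministic $e^{-nT}$-net of that ball. This changes both $f$ and $\int f\,dB^i$ by at most $1$. For each point of the net, the exponential martingale inequality gives
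$$\mathbb P\Big(\Big|\int_0^Tf\,dB^i\Big|\ge rT,\ \int_0^Tf^2\le4T\Big)\le2e^{-r^2T/8}.$$
The net has at most $(3e^{2nT}/\delta)^{d+1}$ points. Letting $r\to\infty$ and then $\delta\to0$ proves the claim. Hence $F_T$ is tight too.

*Step 3: the end points.* Put $u_t=W_T(X_t-\bar X)/\sqrt T$, so that $\int_0^T|u_t|^2dt=d$. For $s\in\{0,T-1\}$ and $t\in[0,1]$, let $\nu_t=\int_0^te^{A(t-r)}dB_{s+r}$.

Each coordinate of $t\mapsto u_{s+t}-W_T\nu_t/\sqrt T$ lies in a fixed finite-dimensional space, spanned by the constants and the coordinates of solutions of $\dot x=Ax+b$. The uniform and $L^2[0,1]$ norms are equivalent on that space. Therefore
$$\sup_{t\le1}|u_{s+t}|\le c\Big(1+|W_T|\sup_{t\le1}|\nu_t|/\sqrt T\Big).$$
Since $\sup|\nu_t|$ has Gaussian tails, $u_0$ and $u_T$ are tight.

*Step 4: conclusion.* Itô's formula gives
$$\hat A_T\Sigma_T+\Sigma_T\hat A_T^*+\mathrm{Id}=W_T^{-1}(u_Tu_T^*-u_0u_0^*)W_T^{-1}.$$
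Since $H_T=W_T\hat A_TW_T^{-1}+W_T^2$, this says
$$H_T+H_T^*=W_T^2+u_Tu_T^*-u_0u_0^*.\tag{3.3}$$
So $G_T+G_T^*$ is tight, and $G_T$ is tight by (2.4). As $\det G_T=\det A\ne0$, the family $G_T^{-1}$ is tight as well. Hence
$$W_T(\bar X-m_T)=G_T^{-1}(u_T-u_0)/\sqrt T$$
is negligible, and $W_T\bar X$ is tight. It follows that $u_0$ and $w_T-u_T$ are negligible. Now use (3.3) and the identity $\hat b_T+\hat A_Tm_T=-\Delta_TW_T(\bar X-m_T)$. ∎

## 4. The upper bound

**Proposition 6.** *For every $(z,m)$,*
$$\lim_{\varepsilon\to0}\limsup_T\frac1T\log\mathbb P\big(|(z_T,m_T)-(z,m)|<\varepsilon\big)\le-\mathcal J(z,m).$$

*Proof.* Write $z=(y,F)$. If $y\notin\mathcal Y$, the event is empty for small $\varepsilon$. If (2.1) fails, Lemma 5 gives the value $-\infty$. So let $z$ be a configuration, and put
$$r=\operatorname{tr}A+\tfrac12|F|^2+\tfrac12|Am+b|^2.$$
Let $\mathcal E$ be the intersection of the event with $\{\sup_{t\le T}|B_t|\le T^2\}$. The part removed has superexponentially small probability.

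Apply variation of constants to $X-B$, forwards and backwards in time on the spectral subspaces of $A$. This gives a $k$ such that, on $\mathcal E$ and for large $T$,
$$\sup_{t\le T}\big|X_t-e^{A(t-T)}\Pi X_T\big|\le T^k,\qquad|\Pi_\rho X_T|\le T^ke^{\rho T}.\tag{4.1}$$
Below, all powers of $T$ and all constants are independent of the cube.

*One cube.* Let $Q$ have centre $q$. Let $\Sigma_Q$ be the empirical covariance of the deterministic path $e^{A(t-T)}\Pi q$, and put $R_Q=(\mathrm{Id}+\Sigma_Q)^{-1/2}$.

On $\mathcal E\cap\{X_T\in Q\}$, (4.1) shows that $(a^*\Sigma_Ta)^{1/2}$ and $(a^*\Sigma_Qa)^{1/2}$ differ by at most $2T^k|a|$. Also $|a|\le c\,(a^*\Sigma_Ta)^{1/2}$, because $W_T$ is bounded. Hence, for some $k'$,
$$|W_TR_Q^{-1}|+|R_QW_T^{-1}|\le T^{k'}.$$

Round $F_TW_TR_Q^{-1}$ to a matrix $M$ with entries in $T^{-k'-1}\mathbb Z$, and put $D=A+MR_Q$. Then
$$(D-\hat A_T)W_T^{-1}=W_T+O(1/T),\qquad D=A+F_TW_T+O(1/T).$$
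In particular, $D$ is bounded. Next round $(X_T-x_0)/T-D\bar X$ to a vector $\beta\in T^{-1}\mathbb Z^d$. By (4.1), $\beta$ lies within a power of $T$ of a vector determined by $Q$ and $D$. So $(D,\beta)$ belongs to a deterministic set, depending on $Q$, whose cardinality is at most a power of $T$.

For the selected pair,
$$\begin{aligned}\ell(A,b)-\ell(D,\beta)+\operatorname{tr}D&=\tfrac12|F_T-W_T|^2+\tfrac12|Am_T+b|^2-\tfrac12|W_T|^2+\operatorname{tr}(A+F_TW_T)+O(1/T)\\&=r+O(\varepsilon)+O(1/T).\end{aligned}$$
Apply (3.1) and (3.2) on the event where a given pair is selected, and sum over the pairs. We obtain
$$\mathbb P(\mathcal E,\ X_T\in Q)\le\exp\big(-T(r-O(\varepsilon))+O(\log T)\big).$$

*Counting cubes.* Suppose $\mathcal E\cap\{X_T\in Q\}\ne\emptyset$ and $T$ is large. By the definition of $z_T$ and by (4.1), every $x\in Q$ satisfies
$$\Pi x/\sqrt T\in O_{2\varepsilon}(y)\cap\mathcal K_{(1+\varepsilon)T},\qquad|(\mathrm{Id}-\Pi)x|\le2T^k.$$
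The number of such cubes is the volume of their union. It is therefore at most a power of $T$ times $\operatorname{vol}(O_{2\varepsilon}(y)\cap\mathcal K_{(1+\varepsilon)T})$. Sum over the cubes, then let $T\to\infty$ and $\varepsilon\to0$. The resulting bound is $-r+\chi(y)=-\mathcal J(z,m)$. ∎

By finite covers of compact sets and by tightness, $(z_T,m_T)$ satisfies the upper bound with $\mathcal J$ on all closed sets. So $\Phi(z_T,m_T)$ satisfies it with $I$. By Lemma 5, $(\hat A_T,\hat b_T)-\Phi(z_T,m_T)$ is negligible. Since $I$ has compact level sets, **the upper bound in Theorem 1(a) follows.**

## 5. The lower bound at strict configurations

In Sections 5 and 6, $A$ is arbitrary.

**Proposition 7.** *Let $z=(y,F)$ be a strict configuration, let $m\in\mathbb R^d$, and let $\mathcal U$ be a neighbourhood of $\Phi(z,m)$. Then*
$$\liminf_T\frac1T\log\mathbb P\big((\hat A_T,\hat b_T)\in\mathcal U\big)\ge-\mathcal J(z,m).$$

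*Proof.* Replacing $X$ by $X-m$ changes $b$ into $Am+b$ and $\hat b_T$ into $\hat b_T+\hat A_Tm$, and leaves $\hat A_T$ unchanged. So we may assume $m=0$.

Fix a small $\varepsilon>0$. Consider any $(R,\lambda)$ such that
$$|[R,\lambda]-y|<\varepsilon,\qquad\Pi\lambda\in\mathcal K_{(1-\varepsilon)T},\tag{5.1}$$
and let $Q$ be the cube containing $\sqrt T\lambda$. All estimates below are uniform over (5.1). Put
$$D=A+FR,\qquad H'=RDR^{-1}=H+O(\varepsilon).$$
By Lemma 4, $A+FW$ is antistable. For small $\varepsilon$ there are therefore $c,\kappa>0$ with $|e^{-Ds}|+|e^{-H's}|\le ce^{-\kappa s}$ for all $s\ge0$.

*Step 1: the probability of the cube.* The function $h(s)=e^{-Ds}\lambda$ decays exponentially and solves $h'=-Ah-v$, where $v(s)=Fe^{-H's}R\lambda=O(e^{-\kappa s})$. Hence
$$\Pi h(T)=e^{-AT}\Pi\lambda-\int_0^Te^{-A(T-s)}\Pi v(s)\,ds,\qquad(\mathrm{Id}-\Pi)h(T)=\int_T^\infty e^{A(s-T)}(\mathrm{Id}-\Pi)v(s)\,ds .$$
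Both are exponentially small in $T$, the first by (5.1).

Now work under $\mathbb P_{D,0}$, and let $B$ denote the Brownian motion driving $X$ under this law. The vector
$$\zeta=e^{-DT}X_T-x_0=\int_0^Te^{-Ds}dB_s$$
has covariance $\Gamma_T$, which is bounded above and below. By the estimate on $h(T)$, $\zeta$ is bounded on $\{X_T\in Q\}$. The Gaussian density of $X_T$ then gives
$$\mathbb P_{D,0}(X_T\in Q)\ge c^{-1}e^{-T\operatorname{tr}D}.\tag{5.2}$$

*Step 2: a conditional law of large numbers.* Put $w'=RX_T/\sqrt T$. On $\{X_T\in Q\}$ we have $w'=w+O(\varepsilon)+o(1)$. Moreover
$$RX_t=\sqrt T\,e^{-H'(T-t)}w'+RU_t,\qquad U_t=-\int_t^Te^{-D(s-t)}dB_s.\tag{5.3}$$
Let $g(t)$ be any entry of $e^{-H'(T-t)}$. Each of the following has $L^2(\mathbb P_{D,0})$ norm $O(T^{-1/2})$:
$$\frac{B_T}T,\quad\frac1T\int_0^TU\,dt,\quad\frac1{\sqrt T}\int_0^Tg\,dB,\quad\frac1{\sqrt T}\int_0^TgU\,dt,\quad\frac1T\int_0^TUU^*dt-\Gamma_\infty,\quad\frac1T\int_0^TdB\,U^*+\mathrm{Id}.\tag{5.4}$$
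For the first five, use Wick's formula together with
$$|\mathbb E\,U_sU_t^*|\le ce^{-\kappa|t-s|},\qquad|\mathbb E\,U_tU_t^*-\Gamma_\infty|\le ce^{-2\kappa(T-t)}.$$
The last integral means the limit of left-point Riemann sums, as for $\int dB\,X^*$. The right-point sums converge to a backward Itô integral, whose second moment is $O(T)$. Since $dU=DU\,dt+dB$, the left sums minus the right sums converge to $-T\,\mathrm{Id}$. This proves the sixth bound.

These bounds survive conditioning on $X_T\in Q$. Indeed, each entry $\Psi$ in (5.4) lies in the Wiener chaoses of order at most two. So
$$\Psi=\sum_{|\alpha|\le2}\Psi_\alpha\,\mathrm h_\alpha(\Gamma_T^{-1/2}\zeta),$$
where the $\mathrm h_\alpha$ are orthonormal Hermite polynomials, the $\Psi_\alpha$ are independent of $\zeta$, and $\sum\mathbb E\Psi_\alpha^2=\mathbb E\Psi^2$. Since $\zeta$ is bounded on $\{X_T\in Q\}$, we have $\mathbb E[\Psi^2\mid\zeta]\le c\,\mathbb E\Psi^2$ there.

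Thus, with conditional probability at least $1/2$, all quantities in (5.4) are $O(T^{-1/2})$. On that event, (5.3) gives $R\bar X=o(1)$ and
$$\frac1T\int_0^TdB_t(X_t-\bar X)^*R^*=-R^*+o(1),$$
$$R\Sigma_TR^*=\int_0^\infty e^{-H's}(RR^*+w'w'^*)e^{-H'^*s}ds+o(1)=\mathrm{Id}+O(\varepsilon)+o(1).$$
The last equality uses (2.1) and the antistability of $H$.

*Step 3: change of measure.* On the same event and for large $T$, we get $(\hat A_T-D)R^{-1}=-W^*+O(\varepsilon)$. Using $(X_T-x_0)/T=D\bar X+B_T/T$, it follows that
$$\hat A_T=C(z)+O(\varepsilon),\qquad\hat b_T=B_T/T-(\hat A_T-D)R^{-1}R\bar X=o(1),$$
$$A\bar X+b-(X_T-x_0)/T=b-FR\bar X-B_T/T=b+o(1).$$
So the estimator lies in $\mathcal U$, and
$$\ell(D,0)=\tfrac12|W|^2+O(\varepsilon),\qquad\ell(A,b)=\tfrac12|F-W^*|^2+\tfrac12|b|^2+O(\varepsilon).$$
By (3.1) and (5.2),
$$\mathbb P\big((\hat A_T,\hat b_T)\in\mathcal U,\ X_T\in Q\big)\ge c^{-1}\exp\Big(-T\big(\operatorname{tr}A+\tfrac12|F|^2+\tfrac12|b|^2+O(\varepsilon)\big)\Big).$$

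The projections $\Pi Q$ of the cubes arising from (5.1) cover $\sqrt T\,(O_\varepsilon(y)\cap\mathcal K_{(1-\varepsilon)T})$. So there are at least $\exp(T(1-\varepsilon)\chi(y)-o(T))$ such cubes. Sum over them and let $\varepsilon\to0$. ∎

## 6. Strict configurations suffice

**Proposition 8.** *For every configuration $z$ there are strict configurations $z_\delta$ such that $C(z_\delta)\to C(z)$ and $\limsup J(z_\delta)\le J(z)$ as $\delta\to0$.*

*Proof.* Let $N$ be the largest $H^*$-invariant subspace of $\ker W^*\cap w^\perp$. By (2.1), $H=-H^*$ on $N$. So $N$ and $N^\perp$ are $H$-invariant, and $H|_N$ has imaginary spectrum. The space $N^\perp$ contains $w$ and $\operatorname{ran}W$.

If $H^*x=\mu x$ with $x$ complex, then $2\operatorname{Re}\mu\,|x|^2=|W^*x|^2+|w^*x|^2$. Hence $H_1=H|_{N^\perp}$ is antistable. If $N=\{0\}$, take $z_\delta=z$. Assume from now on that $N\ne\{0\}$.

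*Step 1: we make $W$ invertible on $E_-$.* Let $\pi$ be a real polynomial that, for every matrix with the characteristic polynomial of $A$, gives the spectral projection for the open right half-plane. Choose $M\in GL_d$ with $M\pi(G)M^{-1}=\Pi$. Since $WA=GW$, we have block decompositions on $E_+\oplus E_-$:
$$MW=W_+\oplus W_-,\qquad MGM^{-1}=G_+\oplus G_- .$$
Define
$$W^\circ=W_+\oplus\mathrm{Id},\qquad G^\circ=G_+\oplus A|_{E_-},\qquad L=M^{-1}(\mathrm{Id}\oplus W_-),\qquad H^\circ=G^\circ+W^\circ FL .$$
Then $LW^\circ=W$, $LG^\circ=GL$ and $LH^\circ=HL$.

The range of $L$ is $\operatorname{ran}\pi(G)+\operatorname{ran}W$. It is the smallest $G$-invariant subspace containing $\operatorname{ran}W$ whose quotient carries no eigenvalue with positive real part. Since $H-G=WF$, we may replace $G$ by $H$ in this description. Hence $\operatorname{ran}L=N^\perp$.

Let $V_0=\ker L\subset E_-$. On $V_0$ we have $W^\circ=\mathrm{Id}$ and $H^\circ=G^\circ=A$. The matrices $G^\circ$ and $G$ have the same characteristic polynomial. So $A_0=A|_{V_0}$ has the spectrum of $G$ on $\mathbb R^d/N^\perp$, which is imaginary.

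Consequently $\mathbb R^d=V_0\oplus V_1$, where $V_1$ is the antistable spectral subspace of $H^\circ$. The map $L$ sends $V_1$ bijectively onto $N^\perp$. Let $\Pi_0$ be the projection onto $V_0$ along $V_1$. Choose $w^\circ\in V_1$ with $Lw^\circ=w$; then $\Pi w^\circ=\Pi Mw$. We claim that $y^\circ=(W^\circ,G^\circ,w^\circ)$ satisfies
$$\chi(y^\circ)\ge\chi(y).\tag{6.1}$$

To see this, let $[R,\lambda]$ be close to $M\cdot y$. Then $\Pi'=R\Pi R^{-1}=\pi(RAR^{-1})$ is close to $\Pi$. So
$$U=\Pi\Pi'+(\mathrm{Id}-\Pi)(\mathrm{Id}-\Pi')$$
is close to $\mathrm{Id}$. Moreover $UR$ commutes with $\Pi$, say $UR=R_+\oplus R_-$. The triple $[R_+\oplus\mathrm{Id},\ \Pi\lambda+(\mathrm{Id}-\Pi)w^\circ]$ is then close to $y^\circ$. Thus each $O_\varepsilon(y^\circ)$ contains some $O_{\varepsilon'}(M\cdot y)$, which proves (6.1).

*Step 2: we move the imaginary eigenvalues at small cost.* We use the low-gain feedback of [12]. On $V_0$, let $Y>0$ solve
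$$(A_0-\delta)Y+Y(A_0-\delta)^*=-\mathrm{Id},$$
and put $K=Y^{-1}$. Multiplying by $K$ and taking traces gives $\operatorname{tr}K=2\delta\dim V_0$, so $K\to0$. Also
$$(A_0+K)Y+Y(A_0+K)^*=\mathrm{Id}+2\delta Y,\tag{6.2}$$
so $A_0+K$ is antistable.

Let $\Lambda x=(\Pi_0x,Lx)$. This is an isomorphism onto the external orthogonal sum $V_0\oplus N^\perp$, which we identify isometrically with $\mathbb R^d$. Put $W_0=\Pi_0W^\circ$, which maps onto $V_0$. Then $\Lambda\cdot y^\circ=(\tilde W,\tilde G,\tilde w)$ with $\tilde W=\binom{W_0}{W}$ and $\tilde w=\binom0w$. For $F_\delta=(K,\ F|_{N^\perp})$ we have
$$H_\delta:=\tilde G+\tilde WF_\delta=\Lambda(H^\circ+K\Pi_0)\Lambda^{-1}=(A_0+K)\oplus H_1,$$
which is antistable. Let $S$ solve $H_\delta S+SH_\delta^*=\tilde W\tilde W^*+\tilde w\tilde w^*$. Its blocks have the following properties.

- $S_{11}=\mathrm{Id}$, by (2.1).
- $S_{01}$ stays bounded, because $A_0$ and $-H_1^*$ have disjoint spectra.
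- $0<S_{00}\le|W_0|^2Y$, by (6.2).
- $S_{00}^{-1}\to0$, because $\operatorname{tr}(S_{00}^{-1}W_0W_0^*)=2\operatorname{tr}K$ and $W_0W_0^*>0$.

By Schur complements, $S>0$ for small $\delta$, and $S^{-1}\to0\oplus\mathrm{Id}$. Therefore $z_\delta=\big((S^{-1/2}\Lambda)\cdot y^\circ,\ F_\delta S^{1/2}\big)$ is a strict configuration, and
$$C(z_\delta)=A+KW_0+FW-\tilde W^*S^{-1}\tilde W\longrightarrow C(z).$$
Finally, $\operatorname{tr}(KS_{00}K)\le|W_0|^2\operatorname{tr}K\to0$. Hence $|F_\delta S^{1/2}|^2\to\big|F|_{N^\perp}\big|^2\le|F|^2$. Together with (6.1), this gives $\limsup J(z_\delta)\le J(z)$. ∎

### Proof of Theorem 1

(a) The upper bound was proved in Section 4. Propositions 7 and 8 give the lower bound.

(b) The quadruple $z=(\sqrt2\,\mathrm{Id},\,A,\,0,\,(\mathrm{Id}-A)/\sqrt2)$ is a strict configuration, with $H=\mathrm{Id}$ and $C(z)=-\mathrm{Id}$. By Proposition 7, the rate function of any LDP is at most $J(z)+\frac12|b|^2$ at $(-\mathrm{Id},m)$, for every $m\in\ker A$. So one of its level sets is unbounded.

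(c) In Sections 3–5, replace $\bar X$, $m_T$, $m$, $b$ and $\beta$ by $0$. Delete the second term of $\ell$ in (3.1), and the statements about that term and about $\hat b_T$. Step 1 of Lemma 5 still applies, since the uncentred covariance dominates the centred one. Invertibility of $A$ was used only to control $m_T$ and $W_T(\bar X-m_T)$, which are now zero, and to make $\mathcal J$ coercive in $m$. All other steps are unchanged. The lower bound shows in particular that $I_A\ge0$ for every $A$. ∎

## 7. The explicit formula

### Proof of Theorem 2

*Each configuration gives a triple of no greater cost.* Let $C(z)=C$. Put $V=\ker W$ and $P=W^*W$. Since $WA=GW$, the space $V$ is $A$-invariant. Since $C-A=(F-W^*)W$, we have $C=A$ on $V$. Write $w=W\lambda+w_2$, with $\lambda\in V^\perp$ and $w_2\perp\operatorname{ran}W$.

The matrices $G$ and $H$ preserve $\operatorname{ran}W$. They have the same compression $H_2$ to its orthogonal complement, and by Lemma 4, $H_2$ has the characteristic polynomial of $A|_V$. By (2.1), $H_2+H_2^*=w_2w_2^*$. So $A|_V$ has no eigenvalue with negative real part, and
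$$\tfrac12|w_2|^2=\operatorname{tr}(A|_V).$$

Multiply (2.1) by $W^*$ on the left and by $W$ on the right. Since $HW=W(C+P)$, we get
$$PC+C^*P+P^2=P\lambda\lambda^*P .$$
This gives (1.3) for $\Sigma=(P|_{V^\perp})^{-1}$. The map $W\Sigma^{1/2}$ is an isometry on $V^\perp$. Hence $|(C-A)\Sigma^{1/2}|\le|F-W^*|$ and $\lambda^*\Sigma^{-1}\lambda=|W\lambda|^2$.

By (2.2), it remains to show that $\chi(y)\le\operatorname{tr}(A|_V)$. Let $\mu$ be an eigenvalue with positive real part whose eigenvector $e$ satisfies $We\neq0$. Let $\pi_\mu(A)$ be its spectral projection, with $\pi_\mu$ a polynomial. For $[R,\lambda']$ near $y$, write $\pi_\mu(A)\lambda'=\xi_\mu e$. Then
$$\xi_\mu Re=\pi_\mu(RAR^{-1})R\lambda'$$
is bounded, while $|Re|\ge|We|/2$. So $\xi_\mu$ is bounded on $O_\varepsilon(y)$ for small $\varepsilon$. Only eigencoordinates belonging to $V$ can be unbounded, which gives $\chi(y)\le\operatorname{tr}(A|_V)$.

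*Each triple gives a configuration of no greater cost.* Let $(V,\Sigma,\lambda)$ be as in Theorem 2, and let $p$ be the orthogonal projection onto $V^\perp$. Set
$$W_1=\Sigma^{-1/2}p,\qquad G_1=W_1A\Sigma^{1/2},\qquad w_1=\Sigma^{-1/2}\lambda,\qquad F_1=(C-A)\Sigma^{1/2}+W_1^*.$$
Then $W_1A=G_1W_1$. By (1.3), $H_1=G_1+W_1F_1$ satisfies $H_1+H_1^*=W_1W_1^*+w_1w_1^*$.

Split $V=V_0\oplus V_+$ into its imaginary and antistable spectral parts. By the real Jordan form, some skew-symmetric matrix $H_0$ is a limit of matrices $\phi_0A|_{V_0}\phi_0^{-1}$.

The map $A|_{V_+}$ has simple spectrum, so it has a cyclic vector $\xi_0$. Choose coordinates $\phi$ on $V_+$ in which the positive definite matrix $\int_0^\infty e^{-As}\xi_0\xi_0^*e^{-A^*s}ds$ becomes the identity. Then $H_+=\phi A\phi^{-1}$ and $w_+=\phi\xi_0$ satisfy $H_++H_+^*=w_+w_+^*$.

We join the three blocks by the classical Livšic–Brodskii cascade:
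$$W=\begin{pmatrix}0\\0\\W_1\end{pmatrix},\quad G=\begin{pmatrix}H_0&0&0\\0&H_+&0\\0&w_1w_+^*&G_1\end{pmatrix},\quad w=\begin{pmatrix}0\\w_+\\w_1\end{pmatrix},\quad F=(0,\ 0,\ F_1).$$
Direct multiplication gives (2.1), the equality $C(z)=C$, and
$$\tfrac12|F-W^*|^2+\tfrac12|w|^2=\tfrac12|(C-A)\Sigma^{1/2}|^2+\tfrac12\lambda^*\Sigma^{-1}\lambda+\operatorname{tr}(A|_V).$$
It remains to prove $\chi(y)\ge\operatorname{tr}(A|_V)$, which also shows that $y\in\mathcal Y$.

By simplicity, $H_+$ and $G_1$ have disjoint spectra. So a block lower triangular shear transforms $y$ into
$$y'=\big(W,\ H_0\oplus H_+\oplus G_1,\ (0,w_+,w_1')\big)$$
for some $w_1'$.

Let $p_+$ be the spectral projection of $A$ onto $V_+$. Let $p_0$ be any projection onto $V_0$ that vanishes on $V_+$. The maps $p_0A-Ap_0$ and $\Pi-p_+$ vanish on $V$, so they can be written $ZW_1$ and $Z'W_1$.

If $\xi\in V_+$ has nonzero eigencoordinates, there is a real isomorphism $\phi_\xi$ with $\phi_\xi A=H_+\phi_\xi$ and $\phi_\xi\xi=w_+$. It tends to $0$ as all these coordinates tend to infinity in modulus. For $t>0$, the matrix
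$$R=\begin{pmatrix}t\phi_0p_0\\ \phi_\xi p_+\\W_1\end{pmatrix}\quad\text{is invertible, and}\quad RAR^{-1}=\begin{pmatrix}\phi_0A|_{V_0}\phi_0^{-1}&0&t\phi_0Z\\0&H_+&0\\0&0&G_1\end{pmatrix}.$$
For $\lambda'=R^{-1}(0,w_+,v)$ we have $\Pi\lambda'=\xi+Z'v$.

Given $\varepsilon$, choose $\phi_0$ first and then $t$ small. We find that $O_\varepsilon(y')$ contains $\xi+Z'v$ whenever all eigencoordinates of $\xi$ exceed a fixed constant in modulus and $v$ lies in a fixed ball around $w_1'$. The map $Z'$ is onto the spectral complement of $V_+$ in $E_+$. So the volume exponent of $O_\varepsilon(y')$ is at least $\operatorname{tr}(A|_{V_+})=\operatorname{tr}(A|_V)$. ∎

### Proof of Corollary 3

(a) The choice $V=\mathbb R$ is allowed exactly when $C=\theta>0$, and it costs $0$. For $V=\{0\}$ we minimise
$$\tfrac12(C-\theta)^2\Sigma+C+\frac1{2\Sigma}\quad\text{over }\Sigma>0\text{ with }1+2C\Sigma\ge0 .$$
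If $|C-\theta|\le-2C$, that is, if $C\le\min(\theta/3,-\theta)$, the minimum is at $\Sigma=-1/(2C)$. Otherwise, for $C\neq\theta$, it is at $\Sigma=1/|C-\theta|$. Now use (1.1).

(b) Only $V=\{0\}$ occurs, and (1.3) gives
$$\Sigma=\Sigma_C-\int_0^\infty e^{Cs}\lambda\lambda^*e^{C^*s}ds\le\Sigma_C .$$
The cost equals $\frac12|(C-A)\Sigma_C^{1/2}|^2+\frac12\lambda^*(\Sigma^{-1}-\Theta_C)\lambda$. If $\Theta_C\le\Sigma_C^{-1}$, the last term is nonnegative, so $\lambda=0$ is optimal. Otherwise it is negative for a suitable small $\lambda$. ∎

### The hypothesis of Theorem 2 cannot be dropped

Let $A=\theta\,\mathrm{Id}$, with $\theta>0$ and $d\ge2$. Then $J(z)\ge\frac12|F|^2$, because $\chi\le\tau=\operatorname{tr}A$. If $F=0$, then (2.1) gives $WW^*=2\theta\,\mathrm{Id}-ww^*\ne0$, so $C(z)\ne A$. Hence $I_A(A)>0$, whereas the right side of (1.2) vanishes at $C=A$.

In this case the estimator is exponentially unlikely to be close to the true parameter. This is a large deviation counterpart of the inconsistency found in discrete time by Nielsen and by Phillips and Magdalinos [13].

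## References

1. B. Bercu, A. Richou, Large deviations for the Ornstein–Uhlenbeck process with shift, *Adv. Appl. Probab.* 47 (2015); arXiv:1311.7039.
2. D. Florens-Landais, H. Pham, Large deviations in estimation of an Ornstein–Uhlenbeck model, *J. Appl. Probab.* 36 (1999).
3. B. Bercu, L. Coutin, N. Savy, Sharp large deviations for the non-stationary Ornstein–Uhlenbeck process, *Stochastic Process. Appl.* 122 (2012); arXiv:1111.6086.
4. B. Bercu, A. Rouault, Sharp large deviations for the Ornstein–Uhlenbeck process, *Theory Probab. Appl.* 46 (2002).
5. B. Bercu, A. Richou, Large deviations and concentration inequalities for the Ornstein–Uhlenbeck process without tears, arXiv:1602.02092.
6. J. du Buisson, T. Mnyulwa, H. Touchette, Large deviations of the stochastic area for linear diffusions, arXiv:2307.06245.
7. M. Zamparo, M. Semeraro, Large deviations for quadratic functionals of stable Gauss–Markov chains and entropy production, arXiv:2204.08059.
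8. W. Jongeneel, T. Sutter, D. Kuhn, Efficient learning of a linear dynamical system with stability guarantees, arXiv:2102.03664.
9. G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, *Illinois J. Math.* 44 (2000).
10. R. Cluckers, D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, *Duke Math. J.* 156 (2011); arXiv:0911.4373.
11. L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, *Israel J. Math.* 85 (1994).
12. B. Zhou, G. Duan, Z. Lin, A parametric Lyapunov equation approach to the design of low gain feedback, *IEEE Trans. Automat. Control* 53 (2008).
13. P. C. B. Phillips, T. Magdalinos, Inconsistent VAR regression with common explosive roots, *Econometric Theory* 29 (2013), 808–837.
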